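\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lagr}{\mathcal{L}}
\newcommand{\Ham}{\mathcal{H}}

\title{\textbf{Factorized Scattering in Stringy Sigma Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the $N$-particle S-matrix of the Landau-Lifshitz, Alday-Arutyunov-Frolov and Faddeev-Reshetikhin models, for every $N$ and to all loop orders. A complex change of variables leaves each model with a single quartic vertex. When this vertex is defined by point splitting, scattering over the (pseudo-)vacuum is finite without counterterms and factorizes, as Klose and Zarembo had assumed. Their Bethe equations give every level on a circle to all orders in the coupling. For the repulsive Faddeev-Reshetikhin model we also prove that they give all eigenvalues at finite coupling.
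\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of strings in $\mathrm{AdS}_5\times S^5$, and with it the planar spectrum of $\mathcal N=4$ super-Yang-Mills theory, is believed to be governed by factorized scattering on the world-sheet \cite{review}. For diagonal scattering this means that the $N$-particle S-matrix is a product of two-body phases,
\begin{equation}\label{fact}
 S_N=\prod_{j<k}S_{jk}\,,
\end{equation}
and that the states on a circle of length $L$ are described by
\begin{equation}\label{BE}
 e^{ip_jL}\prod_{k\neq j}S_{jk}=1\,,\qquad E=\sum_j\varepsilon(p_j)\,.
\end{equation}
The string sigma-model is classically integrable \cite{BPR}. This does not by itself imply \eqref{fact}, since loops can generate many-body interactions.

Klose and Zarembo \cite{KZ} computed $S_{jk}$ exactly in three reductions of the string. These are the Landau-Lifshitz (LL) model of fast-moving strings \cite{Kr}, the fermionic model of Alday, Arutyunov and Frolov (AAF) \cite{AAF}, and the Faddeev-Reshetikhin (FR) model of strings on $S^3\times R$ \cite{FR}. They summed the two-body bubble diagrams and postulated \eqref{fact}. For the non-linear Schr\"odinger model the analogous postulate had been proved by Thacker \cite{Th}. The sigma-models are harder, because they have vertices of sixth and higher order and divergent loops.

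In the LL model, factorization has since been checked for three particles at the first non-trivial order \cite{MPRW1}; see also \cite{GM}. The same check was made for the AAF model in \cite{MPRW2}, where its Lagrangian was also corrected. A canonical form of the AAF model, with vertices up to eighth order, was used in \cite{MPR} to recover the two-body S-matrix from the coordinate Bethe ansatz. The FR model is solved on the lattice \cite{FR}, but its continuum Hamiltonian was found not to be diagonalized by the usual ansatz even for two particles \cite{DMR}.

More is known about the LL model outside perturbation theory. Sklyanin \cite{Sk} quantized it in a representation of the spin algebra, and the $N$-particle matching conditions in that representation were derived in \cite{MP}. The same wave functions describe sticky Brownian motions \cite{BW}. Our LL wave functions are therefore not new. What we add for this model is that they are the sum of the perturbation series.

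In this paper we prove \eqref{fact} in all three models, for all $N$ and all loop orders, and we derive \eqref{BE} directly on the circle. The idea is to give up the reality of the field variables. For the LL and FR models we use the Dyson-Maleev variables of spin-wave theory \cite{DM}. For the AAF model we use a field-dependent shift of the world-sheet coordinates, modelled on the chiral form of the Volkov-Akulov action \cite{chiral}. In each case all higher vertices disappear, and the remaining one has the same form as the jump term of the free Hamiltonian.

A classical action fixes a quantum theory only up to local counterterms, and in \cite{KZ} only the two-body bubbles had to be defined. Our results concern the quantization specified in Sec.~\ref{sec:prelim}. It has the tree amplitudes of the original actions and reproduces the exact two-body S-matrices of \cite{KZ}. The number of particles is finite throughout, so the Dirac sea is not filled.

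We give the main argument for the LL model in Sec.~\ref{sec:ll}, in a form that carries over to the AAF model in Sec.~\ref{sec:aaf} and to the FR model in Sec.~\ref{sec:fr}. In the last case we also prove completeness of the Bethe ansatz at finite repulsive coupling.

\section{Preliminaries}\label{sec:prelim}

Each model will be brought to the form $\Lagr=i\,a^\dagger\partial_ta-\Ham$ by a local change of variables that is the identity at linear order. Such changes leave tree amplitudes intact \cite{KOS}. Ours are complex, so the Hamiltonian is not Hermitian in the Fock norm. Unitarity of the S-matrix will come out of the calculation.

We quantize with normal ordering over the state with $a(x)|0\rangle=0$. The propagator is then retarded and particle number is conserved. The wave function
\[
 \Psi_{\alpha_1\dots\alpha_N}(x_1,\dots,x_N)=\langle0|a_{\alpha_1}(x_1)\cdots a_{\alpha_N}(x_N)|\Psi\rangle
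\]
changes by a sign $s$ when two particles are exchanged, with $s=1$ for bosons and $s=-1$ for fermions. The Hamiltonian will act on it as
\begin{equation}\label{H}
 H=H_0+gV\,,\qquad H_0=\sum_jh_j\,,\qquad V=\sum_{j<k}\delta(x_j-x_k)\,v_{jk}W_{jk}\,.
\end{equation}
Here $h$ is the one-particle Hamiltonian, with eigenfunctions $u(p)e^{ipx}$ and eigenvalues $\varepsilon(p)$. If there are two branches of $\varepsilon$, the label $p$ includes the choice of branch. The differential operator $W_{jk}$ contracts the spin indices of particles $j$ and $k$, and the constant tensor $v_{jk}$ gives them new ones.

We define the vertex by separating its two annihilation operators. That is, $W_{jk}\Psi$ is evaluated at $(x_j-\eta,x_k+\eta)$ and then $\eta\to0$. In all three models $W_{jk}\Psi$ is symmetric in $x_j$ and $x_k$, so the sign of $\eta$ does not matter. In momentum space the splitting inserts $\cos2q\eta$ into the integral over the relative momentum $q$ entering the vertex. For a rational integrand the result is the average of closing the contour above and below. This is the rule applied to the bubbles in \cite{KZ}. Related split-point products were used in \cite{Sk,MP,MPR}.

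Given an incoming free wave packet $\Psi_0(t)$, the perturbation series is $\sum_ng^n\Psi_n$ with
\begin{equation}\label{dyson}
 \Psi_n(t)=-i\int_{-\infty}^t dt'\,e^{-iH_0(t-t')}\,V\Psi_{n-1}(t')\,,
\end{equation}
understood in the sense of distributions. Thus $\Psi_n$ is the sum of all time-ordered diagrams with $n$ vertices, with the splitting removed one vertex at a time in chronological order. We make no subtractions. We therefore have to show that each $\Psi_n$ is regular enough to be inserted into the next step.

Let $\D$ be the space of wave functions whose restriction to the sector
\[
 C=\{x_1<\dots<x_N\}
\]
extends to a Schwartz function. On a circle the sector is $x_1<\dots<x_N<x_1+L$, and we require smoothness up to its boundary. Functions in $\D$ may have kinks or jumps where two coordinates meet.

We will verify two properties of each model. The first is that for $\Psi\in\D$ the limit $\eta\to0$ exists and
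\begin{equation}\label{propA}
 H\Psi=(H_0\Psi)_{\rm reg}+\sum_{j<k}\delta(x_j-x_k)\,v_{jk}\,(J_{jk}+gW_{jk})\Psi\big|_{x_j=x_k-0}\,.
\end{equation}
All derivatives on the right are taken inside the sectors. The operator $J$ describes the delta-functions produced by $H_0$. The content of \eqref{propA} is that they come with the same tensor $v$ as the interaction, and that nothing is supported at triple points.

The second property concerns the numbers $J(1,2)$ and $W(1,2)$ that multiply the exponential when $J$ and $W$ act on $u(p_1)\otimes u(p_2)\,e^{ip_1x_1+ip_2x_2}$:
\begin{equation}\label{propB}
 J(2,1)=-sJ(1,2)\,,\qquad W(1,2)=iK_{12}\,J(1,2)\,,\qquad K_{21}=-K_{12}\,.
\end{equation}
The function $K_{12}$ must be real and analytic for real momenta with different velocities $\varepsilon'(p)$.

\section{Landau-Lifshitz model}\label{sec:ll}

In the variables of \cite{KZ} the Lagrangian is
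\begin{equation}
 \Lagr=i\varphi^*\partial_t\varphi-\frac1{4g}(\partial_x\vec n)^2\,,
\end{equation}
where $n_1+in_2=2\sqrt g\,\varphi\sqrt{1-g|\varphi|^2}$ and $n_3=1-2g|\varphi|^2$. The string has $g=1$. The expansion in $\varphi$ contains infinitely many vertices. We substitute
\begin{equation}\label{DMvar}
 a=\frac{\varphi}{\sqrt{1-g|\varphi|^2}}\,,\qquad a^\dagger=\varphi^*\sqrt{1-g|\varphi|^2}\,,
\end{equation}
which changes the kinetic term by a total derivative. The spin becomes polynomial:
\[
 n_1-in_2=2\sqrt g\,a^\dagger\,,\qquad n_1+in_2=2\sqrt g\,(1-ga^\dagger a)a\,,\qquad n_3=1-2ga^\dagger a\,.
\]
Hence
\begin{equation}
 \Ham=\partial_xa^\dagger\,\partial_x\big[(1-ga^\dagger a)a\big]+g\big[\partial_x(a^\dagger a)\big]^2
 =\partial_xa^\dagger\partial_xa+g\,a^{\dagger2}(\partial_xa)^2\,.
\end{equation}
This is of the form \eqref{H} with $h=-\partial^2$, $v=1$ and $W=2\partial_1\partial_2$.

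A symmetric scalar function in $\D$ is continuous, so its derivatives along a wall $x_j=x_k$ are continuous across that wall. The only delta-function in $\partial_1\partial_2\Psi$ therefore sits at $x_1=x_2$, where point splitting removes it. The kinks of $\Psi$ give $J=2(\partial_1-\partial_2)$, and \eqref{propA} follows. On plane waves $J(1,2)=2i(p_1-p_2)$ and $W(1,2)=-2p_1p_2$, so \eqref{propB} holds with
\begin{equation}\label{KLL}
 K_{12}=\frac{p_1p_2}{p_1-p_2}\,.
\end{equation}

We can now prove the factorization theorem. It uses only \eqref{propA} and \eqref{propB}.

\medskip\noindent
\emph{Let $\Psi_0$ be a free $N$-particle packet with a smooth, compactly supported amplitude $f(p_1,\dots,p_N)$, on whose support $\varepsilon'(p_1)>\dots>\varepsilon'(p_N)$. Then every term of \eqref{dyson} exists and belongs to $\D$. The series converges if $|gK_{jk}|<1$ on the support of $f$ for all pairs. As $t\to+\infty$ it approaches in $L^2$, both order by order and as a sum, the free packet with amplitude $f\prod_{j<k}S_{jk}$, where}
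\begin{equation}\label{S}
 S_{jk}=\frac{1+igK_{jk}}{1-igK_{jk}}\,.
\end{equation}

Such packets span a dense subspace, so the theorem determines the whole S-matrix. To prove it, consider the Bethe function, given in the sector $C$ by a sum over permutations:
\begin{equation}\label{bethe}
 \Psi_p=\sum_\sigma s^\sigma\prod_{a<b}\big(1-igK_{\sigma_a\sigma_b}\big)\bigotimes_{a=1}^Nu(p_{\sigma_a})\,e^{ip_{\sigma_a}x_a}\,.
\end{equation}
On the wall $x_a=x_{a+1}$ we pair each permutation with the one in which $j=\sigma_a$ and $k=\sigma_{a+1}$ are exchanged. Up to a common factor, $J+gW$ turns the pair into
\[
 (1-igK_{jk})(1+igK_{jk})\big[J(j,k)+sJ(k,j)\big]=0\,.
\]
By \eqref{propA}, $H\Psi_p=E\Psi_p$ as distributions, with $E=\sum\varepsilon(p_j)$.

Let $\chi_p$ be $\Psi_p$ divided by $\prod_{j<k}(1-igK_{jk})$. Its coefficients are $s^\sigma A_\sigma$, where
\begin{equation}\label{Asigma}
 A_\sigma=\prod_{j<k,\ \sigma^{-1}(j)>\sigma^{-1}(k)}S_{jk}\,.
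\end{equation}
Form the packet
\[
 \Phi(t)=\int\frac{d^Np}{(2\pi)^N}\,f(p)\,e^{-iEt}\chi_p=\sum_ng^n\Phi_n(t)\,.
\]
The $A_\sigma$ are smooth on the support of $f$ and analytic in $g$ in the stated disc. So the expansion converges, each $\Phi_n$ lies in $\D$, and $\Phi_0=\Psi_0$. Since $E$ does not depend on $g$,
\begin{equation}\label{rec}
 (i\partial_t-H_0)\Phi_n=V\Phi_{n-1}\,.
\end{equation}

Next we find the behaviour at large times. The term of $\Phi$ with a given $\sigma$ is the restriction to $C$ of a free packet. By non-stationary phase, that packet is concentrated around $x_a=t\,\varepsilon'(p_{\sigma_a})$, up to tails that decay faster than any power of $t$. For $t\to-\infty$ this region lies in $C$ only if $\sigma$ is the identity, which has $A_\sigma=1$. For $t\to+\infty$ it lies in $C$ only if $\sigma$ reverses the order, which has $A_\sigma=\prod_{j<k}S_{jk}$. So $\Phi$ approaches $\Psi_0$ in the past and the free packet with amplitude $f\prod S_{jk}$ in the future. The same argument applies to each Taylor coefficient. In particular $\Phi_n\to0$ in $L^2$ as $t\to-\infty$ for $n\geq1$.

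Finally, pair \eqref{rec} with an arbitrary Schwartz solution of the free equation and integrate over time from $-\infty$. The boundary term at $-\infty$ vanishes, and we obtain \eqref{dyson} with $\Phi$ in place of $\Psi$. By induction $\Psi_n$ exists and equals $\Phi_n$. This proves the theorem. For real $g$ outside the disc, $\Phi$ is still an exact solution with the same asymptotics.

Individual diagrams are less regular than their sum. For three particles, $V\Psi_1$ falls off as $1/k$ with the momentum $k$ of the spectator. At the next order the bubble and the exchange diagram each turn this into a tail that does not decay. The two tails cancel because
\[
 \mathrm{p.v.}\!\int dq\,\frac{1/k+2/q}{q^2+qk+k^2}=0\,.
\]

Inserting \eqref{KLL} into \eqref{S}, we find for the LL model
\begin{equation}
 S_N=\prod_{j<k}\frac{1/p_j-1/p_k-ig}{1/p_j-1/p_k+ig}\,.
\end{equation}
For $N=2$ this is the result of \cite{KZ}.

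We now turn to the circle. Equation \eqref{propA} is local and remains valid there. The function \eqref{bethe} is periodic if moving the first particle from $x_1$ to $x_1+L$, and relabelling it as the last, multiplies it by $s^{N-1}$. This holds when
\[
 \prod_{k\neq j}(1-igK_{jk})=e^{ip_jL}\prod_{k\neq j}(1+igK_{jk})\,,
\]
which is \eqref{BE}. So the Bethe equations produce exact eigenfunctions at any $L$. They also miss no perturbative level:

\medskip\noindent
\emph{Every occupation-number state of the free theory on the circle is the value at $g=0$ of an exact eigenfunction \eqref{bethe} whose momenta solve \eqref{BE}. The eigenfunction and its energy are analytic in $g$ near zero.}
\medskip

To see this, write the equations as
\begin{equation}\label{log}
 (p_j-q_j)L+2\sum_{k\neq j}\arctan(gK_{jk})=0\,,
\end{equation}
where $q_j\in2\pi\mathbb Z/L$ are the free momenta. The operator $W$ annihilates any product of plane waves that contains the zero mode $p=0$. For particles in that mode we may set $K=0$ in \eqref{propB}, and they drop out of \eqref{log}. If the other modes are singly occupied, the claim follows from the implicit function theorem.

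If several bosons share a mode, $K_{jk}$ has a simple pole $\kappa/(p_j-p_k)$ there, with $\kappa>0$. In the LL model $\kappa=q_j^2$. Put $g=\gamma^2$ and $p_j=q_j+\gamma y_j$, and divide \eqref{log} by $\gamma$. The equations are analytic near $\gamma=0$ as long as the $y_j$ within each mode are distinct. At $\gamma=0$ they read
\[
 Ly_j+{\sum_k}'\frac{2\kappa}{y_j-y_k}=0\,,
\]
with the sum over the other particles in the same mode. A solution is $y_j=i\sqrt{2\kappa/L}\,\xi_j$, where the $\xi_j$ are the zeros of a Hermite polynomial, since these obey Stieltjes' relation $\xi_j=\sum'_k(\xi_j-\xi_k)^{-1}$. The Jacobian matrix at this solution has the positive quadratic form
\[
 L\sum_jc_j^2+L\,{\sum_{j<k}}'\frac{(c_j-c_k)^2}{(\xi_j-\xi_k)^2}\,.
\]
The solution therefore extends uniquely and analytically in $\gamma$.

The equations are preserved by $(\gamma,y)\to(-\gamma,-y)$, and the Hermite zeros are symmetric about the origin. By uniqueness, $\gamma\to-\gamma$ only permutes the momenta within each mode. The energy and the function \eqref{bethe} are invariant under such permutations. They are analytic in $\gamma$ and reduce to their free values at $\gamma=0$, because $gK_{jk}=O(\gamma)$. Being even, they are analytic in $g$, as claimed.

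Since the occupation-number states form a basis, this solves Rayleigh-Schr\"odinger perturbation theory for all levels, including the degenerate ones. In the LL model the expansion parameter is $g/L$, so the statement covers all orders in $1/L$.

\section{Alday-Arutyunov-Frolov model}\label{sec:aaf}

The AAF model describes a Dirac fermion with the Lagrangian
\begin{equation}\label{AAFL}
\begin{split}
 \Lagr={}&\bar\psi(i\gamma^\alpha\partial_\alpha-m)\psi
 -\frac g{m^2}\,\varepsilon^{\alpha\beta}\big(\bar\psi\partial_\alpha\psi\,\bar\psi\gamma^3\partial_\beta\psi-\partial_\alpha\bar\psi\,\psi\,\partial_\beta\bar\psi\gamma^3\psi\big)\\
 &-\frac{g^2}{m^3}\,\varepsilon^{\alpha\beta}(\bar\psi\psi)^2\,\partial_\alpha\bar\psi\gamma^3\partial_\beta\psi\,.
\end{split}
\end{equation}
Our conventions are $\gamma^0=\sigma_1$, $\gamma^1=-i\sigma_2$, $\gamma^3=\sigma_3$ and $\varepsilon^{01}=1$. We label the upper and lower spinor components by $r$ and $l$, for right- and left-moving. This is the corrected Lagrangian (3.8) of \cite{MPRW2}, with $g_2=-4g/m$ and $g_3=g_2^2$. The string has $m=2\pi/\sqrt\lambda$ and $g=-\pi/(2\sqrt\lambda)$, where $\lambda$ is the 't~Hooft coupling. The sign of $g$ differs from that in \cite{KZ}, as explained in \cite{MPRW2}.

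The interaction contains time derivatives, which make the Poisson brackets of $\psi$ non-linear. In App.~\ref{app:aaf} we remove them together with the sextic vertex. The result has canonical brackets and the Hamiltonian density
\begin{equation}\label{AAFH}
 \Ham=a^\dagger ha+\frac{4g}{m^2}\,a_r^\dagger a_l^\dagger\Big[2\,\partial_xa_r\,\partial_xa_l+im\,(a_r\partial_xa_r+a_l\partial_xa_l)\Big]\,,
\end{equation}
with $h=-i\sigma_3\partial_x+m\sigma_1$. In the notation of \eqref{H}, $v=|rl\rangle-|lr\rangle$ and
\begin{equation}
 W\Psi=-\frac4{m^2}\,\partial_1\partial_2(\Psi_{rl}-\Psi_{lr})+\frac{2i}m\,(\partial_1-\partial_2)(\Psi_{rr}+\Psi_{ll})\,.
\end{equation}

Let us verify \eqref{propA}. The free Dirac Hamiltonian produces $\delta(x_1-x_2)$ times $-i(\sigma_3\otimes1-1\otimes\sigma_3)$ acting on the jump of $\Psi$. The value of $\Psi_{rl}$ on one side of the wall equals that of $s\Psi_{lr}$ on the other. For either statistics the coefficient of the delta-function is thus $vJ\Psi$, with
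\begin{equation}\label{diracJ}
 v=|rl\rangle+s|lr\rangle\,,\qquad J\Psi=2i(\Psi_{rl}-s\Psi_{lr})\,.
\end{equation}
For $s=-1$ this is the tensor that appears in the interaction.

There is a complication which the LL model did not have. The wave function now jumps, so the derivatives in $W_{12}$ also produce delta-functions involving spectators. For $\eta\neq0$ these are $\delta(x_1-\eta-x_k)$, $\delta(x_2+\eta-x_n)$ and their products with $k\neq n$. Their coefficients are piecewise smooth and bounded. No derivatives of delta-functions occur, because $W_{12}$ is of first order in each variable.

As $\eta\to0$, the sum of these terms over all pairs tends to an antisymmetric measure supported where at least three coordinates coincide. Permuting those three coordinates does nothing on that set, so the measure is antisymmetric in the three spin indices. The indices take only two values, and the measure vanishes. This proves \eqref{propA}.

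For plane waves we take $p=m\sinh\theta$, $\varepsilon=m\cosh\theta$ and $u=(e^{\theta/2},e^{-\theta/2})$. Negative energies correspond to $\mathrm{Im}\,\theta=\pi$. With $\theta_{12}=\theta_1-\theta_2$ we find
\begin{align*}
 J(1,2)&=4i\cosh\frac{\theta_{12}}2\,,\\
 W(1,2)&=8\sinh\frac{\theta_{12}}2\Big(\sinh\theta_1\sinh\theta_2-\cosh^2\frac{\theta_1+\theta_2}2\Big)
 =-4\sinh\theta_{12}\cosh\frac{\theta_{12}}2\,.
\end{align*}
So \eqref{propB} holds with $K_{12}=\sinh\theta_{12}$, which is real for both signs of the energy. The factorization theorem gives
\begin{equation}
 S_N=\prod_{j<k}\frac{1+ig\sinh(\theta_j-\theta_k)}{1-ig\sinh(\theta_j-\theta_k)}\,.
\end{equation}
For $N=2$ this agrees with \cite{KZ,MPRW2}. No mode can be multiply occupied, so the finite-volume result of Sec.~\ref{sec:ll} applies directly.

The model is not renormalizable by power counting, and it was suggested in \cite{AAF} that its symmetries would cure this. For scattering over the pseudo-vacuum we have found that no counterterm is needed at any order.

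\section{Faddeev-Reshetikhin model}\label{sec:fr}

The FR model contains a right-moving and a left-moving spin. With both parameterized as in Sec.~\ref{sec:ll}, the Lagrangian of \cite{KZ} is
\begin{equation}
\begin{split}
 \Lagr={}&i\phi_r^*(\partial_t+\partial_x)\phi_r+i\phi_l^*(\partial_t-\partial_x)\phi_l
 +m\big(|\phi_r|^2+|\phi_l|^2\big)-2m\ell\,|\phi_r|^2|\phi_l|^2\\
 &-m\sqrt{(1-\ell|\phi_r|^2)(1-\ell|\phi_l|^2)}\;(\phi_r^*\phi_l+\phi_l^*\phi_r)\,,
\end{split}
\end{equation}
where $\ell=2g/m$. The string has $\ell=1$. In the repulsive regime $g<0$ the spheres are replaced by hyperboloids.

We apply \eqref{DMvar}, with $\ell$ in place of $g$, to each component. The last line becomes $-m[a_r^\dagger(1-\ell a_l^\dagger a_l)a_l+a_l^\dagger(1-\ell a_r^\dagger a_r)a_r]$, and therefore
\begin{equation}
 \Ham=a^\dagger ha-2g\,a_r^\dagger a_l^\dagger\,(a_r-a_l)^2\,,\qquad h=-i\sigma_3\partial_x+m\sigma_1-m\,.
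\end{equation}
Here $v=|rl\rangle+|lr\rangle$ and
\begin{equation}
 W\Psi=-2(\Psi_{rr}+\Psi_{ll}-\Psi_{rl}-\Psi_{lr})\,.
\end{equation}
There are no derivatives in $W$, so \eqref{propA} follows from \eqref{diracJ} with $s=1$.

We use the spectral parameter of \cite{KZ}, which we call $z$:
\[
 p=\frac m{z-1}+\frac m{z+1}\,,\qquad\varepsilon=\frac{2m}{z^2-1}\,,\qquad u=(z+1,\,z-1)\,.
\]
Then $J(1,2)=-4i(z_1-z_2)$ and $W(1,2)=-8$, so \eqref{propB} holds with $K_{12}=-2/(z_1-z_2)$. The factorization theorem gives
\begin{equation}
 S_N=\prod_{j<k}\frac{z_j-z_k-2ig}{z_j-z_k+2ig}\,,
\end{equation}
again in agreement with \cite{KZ} for $N=2$. The finite-volume result holds as well. The zero mode is now $z=\infty$, with $u=(1,1)$, and the other modes have $\kappa=-2p'(z)>0$.

This is compatible with the obstruction found in \cite{DMR}. Since $\phi=a-\frac\ell2a^\dagger a^2+\dots$, the two-particle wave function in the original variables has an extra term $-\frac\ell2\delta(x_1-x_2)\Psi$ in its $rr$ and $ll$ components. An ansatz made of piecewise plane waves does not contain it.

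In the repulsive regime we can go beyond perturbation theory. Let $\D_g$ consist of the functions in $\D$ that satisfy $(J+gW)\Psi=0$ on all walls. On $\D_g$ the Hamiltonian acts as $H_0$ inside each sector. In App.~\ref{app:fr} we prove two statements for any $g<0$, any $N$ and any finite $L$:
\begin{itemize}
\item There is a positive scalar product on $\D$ for which $H$ is symmetric on $\D_g$. It reduces to the Fock product if one of the two functions vanishes at coincident points.
\item Every smooth wave function $F$ that vanishes near coincident points is a sum of Bethe eigenfunctions with real roots, $z_j=\infty$ being allowed. The sum converges uniformly, with all derivatives, on the closed sector.
\end{itemize}
They imply that the Bethe ansatz is complete:

\medskip\noindent
\emph{For $g<0$, every eigenvalue of $H$ on $\D$ is the energy of a real solution of the Bethe equations.}
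\medskip

Indeed, an eigenfunction $\Phi\in\D$ lies in $\D_g$ by \eqref{propA}. If its eigenvalue were not such an energy, it would be orthogonal to all these Bethe eigenfunctions. It would then be orthogonal to every $F$ in the Fock product, and so it would vanish.

The two statements also determine the time evolution of any such $F$. Inserting the phases $e^{-iEt}$ into its expansion gives a solution of the Schr\"odinger equation in $\D_g$. This solution is unique, because the evolution preserves a positive norm.

\section{Conclusions}

The higher vertices of the three sigma-models are the price of using real variables. In complex variables each model has a two-body interaction only, and its perturbation series can be summed for any number of particles. The factorization assumed in \cite{KZ} then becomes a theorem, and the Bethe equations hold without corrections at finite length.

We have proved this for one prescription for the loops. Others, such as continuing all loop momenta simultaneously away from one dimension, may need many-body counterterms. Completeness at finite coupling has been shown here only for the repulsive FR model. In the other regimes of interest for strings there are bound states, including the negative-energy states of the LL model found in \cite{KZ}. Filling the Dirac sea requires a further limit $N\to\infty$ with its own renormalization, which we have not studied.

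It would be interesting to know whether larger sectors of the $\mathrm{AdS}_5\times S^5$ string admit variables of the same kind.

\appendix

\section{Computational details for the AAF model}\label{app:aaf}

We derive \eqref{AAFH} from \eqref{AAFL}. Write $\psi=(r,l)$ and $A\wedge B=\varepsilon^{\alpha\beta}A_\alpha B_\beta$, so that $dt\wedge dx=1$. The sign $\simeq$ means equality up to total derivatives. Define
\begin{gather*}
 b=-\frac{4g}{m^2}\,,\qquad M=\bar\psi\psi=l^*r+r^*l\,,\\
 \omega_r=\frac i2(r^*dr-dr^*\,r)\,,\qquad\omega_l=\frac i2(l^*dl-dl^*\,l)\,.
\end{gather*}
The kinetic term is $\Lagr_0=\omega_r\wedge d(x-t)+\omega_l\wedge d(x+t)$. In components the two interactions are
\begin{align*}
 \bar\psi d\psi\wedge\bar\psi\gamma^3d\psi-d\bar\psi\,\psi\wedge d\bar\psi\gamma^3\psi&=-4\,\omega_r\wedge\omega_l+d(r^*r)\wedge d(l^*l)\,,\\
 M^2\,d\bar\psi\wedge\gamma^3d\psi&=-2\,r^*r\,l^*l\,(dl^*\wedge dr-dr^*\wedge dl)\\
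 &=8M\,\omega_r\wedge\omega_l\,.
\end{align*}
Hence
\[
 \Lagr\simeq\Lagr_0-mM-b\big(1+\tfrac12bmM\big)\,\omega_r\wedge\omega_l\,.
\]

First rescale $\psi\to\sqrt\rho\,\psi$ with $\rho=(1+\frac12bmM)^{-1}$. This multiplies $M$, $\omega_r$ and $\omega_l$ by $\rho$. Using $M^2\omega_r=0$ we obtain
\begin{equation}\label{geom}
 \Lagr\simeq\rho\,(\Lagr_0-mM-b\,\omega_r\wedge\omega_l)=-\frac1b\big(\rho\,E_-\wedge E_++2\big)\,,
\end{equation}
where
\[
 E_+=d(x+t)+b\,\omega_r\,,\qquad E_-=d(x-t)-b\,\omega_l\,.
\]
The first form in \eqref{geom} is the one in which the model appears as a $T\bar T$ deformation of a free fermion \cite{Fro}.

Next introduce the coordinates
\[
 \tilde x+\tilde t=x+t-\frac{ib}2\,r^*r\,,\qquad\tilde x-\tilde t=x-t+\frac{ib}2\,l^*l\,.
\]
Regarding $r$, $l$, $r^*$, $l^*$ as functions of $\tilde t$ and $\tilde x$ is a field redefinition, local and invertible at each order in $b$. Since $\omega_r=ir^*dr-\frac i2d(r^*r)$, and likewise for $l$,
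\[
 E_+=d(\tilde x+\tilde t)+ib\,r^*dr\,,\qquad E_-=d(\tilde x-\tilde t)-ib\,l^*dl\,.
\]
The integral of the two-form $\rho\,E_-\wedge E_+$ does not depend on the coordinates. The new Lagrangian is therefore \eqref{geom} with $\omega_r\to ir^*dr$ and $\omega_l\to il^*dl$. Dropping the tildes and using $M\,r^*l^*=0$, we have
\[
 \Lagr\simeq\rho\,(r^*\mathcal E_r+l^*\mathcal E_l)-b\,r^*l^*\,dr\wedge dl\,,
\]
where $\mathcal E_r=i(\partial_t+\partial_x)r-ml$ and $\mathcal E_l=i(\partial_t-\partial_x)l-mr$.

Finally, express the time derivatives in the last term through $\mathcal E_r$ and $\mathcal E_l$. With a prime for $\partial_x$,
\[
 dr\wedge dl=i\,l'\mathcal E_r+i\,r'\mathcal E_l-2r'l'-im\,(rr'+ll')\,.
\]
Set
\[
 a_r=r\,,\quad a_l=l\,,\quad a_r^\dagger=\rho\,r^*-ib\,r^*l^*l'\,,\quad a_l^\dagger=\rho\,l^*-ib\,r^*l^*r'\,.
\]
A product of three starred fields vanishes, so $a_r^\dagger a_l^\dagger=r^*l^*$. Thus
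\[
 \Lagr\simeq a_r^\dagger\mathcal E_r+a_l^\dagger\mathcal E_l+b\,a_r^\dagger a_l^\dagger\big[2a_r'a_l'+im\,(a_ra_r'+a_la_l')\big]\,,
\]
which is the first-order Lagrangian of \eqref{AAFH}.

\section{Computational details for the FR model}\label{app:fr}

\subsection{Scalar product}

We use Sklyanin's scalar product \cite{Sk}, with one copy of the spin algebra for each chirality. Divide the $N$ particles into consecutive clusters of sizes $n_1,\dots,n_q$. Give all particles of the $i$th cluster the same position $y_i$ and the same index $c_i\in\{r,l\}$. Let $\Psi_{n,c}(y)$ be the corresponding boundary value of $\Psi$ from the sector $C$. We define
\begin{equation}\label{scal}
 \langle\Phi,\Psi\rangle=\sum_{q,n,c}\ \prod_{i=1}^q\frac{(-\ell)^{n_i-1}}{n_i}\int_{0<y_1<\dots<y_q<L}d^qy\;\Phi^*_{n,c}\Psi_{n,c}\,.
\end{equation}
This is positive for $g<0$. The terms with all $n_i=1$ give the Fock product.

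Consider $\langle\Phi,H\Psi\rangle-\langle H\Phi,\Psi\rangle$ for $\Phi,\Psi\in\D_g$. In each integral the derivative part of $H_0$ acts as $\sum_i\mp i\,\partial/\partial y_i$ and gives boundary terms. Those at $y_1=0$ and $y_q=L$ cancel in the sum by periodicity. At $y_i=y_{i+1}$ the coefficient is $-2i$ for the indices $(r,l)$, $2i$ for $(l,r)$, and zero otherwise. The mass term $m\sigma_1$ flips one index. For clusters of size one it cancels in the sum over $c_i$.

Collect the terms in which $n\geq2$ particles meet at a point, keeping the other clusters fixed. After a common factor is removed, their sum is
\begin{equation}\label{point}
 -2i\sum_{k=1}^{n-1}\frac{(\Phi^*\Psi)_{r^kl^{n-k}}-(\Phi^*\Psi)_{l^kr^{n-k}}}{k(n-k)}
 -\frac{2g}n\sum_{c=r,l}\big(\Phi^*\,\Sigma\Psi-(\Sigma\Phi)^*\,\Psi\big)_{c^n}\,,
\end{equation}
where $\Sigma$ is the sum of $\sigma_1$ over the $n$ particles. We must show that \eqref{point} vanishes.

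At this point $\Psi$ is a tensor with $n$ indices that obeys $(J+gW)\Psi=0$ on each adjacent pair. Use the components $\Psi_d=\Psi_r-\Psi_l$ and $\Psi_e=(\Psi_r+\Psi_l)/2$. The condition becomes $\Psi_{ds}$-independent of positions and reads $\Psi_{de}-\Psi_{ed}=-ig\Psi_{dd}$. It allows every $d$ to be moved to the left, so the solutions form a space of dimension at most $n+1$. The tensors
\[
 \Psi=\bigotimes_{j=0}^{n-1}u(z-2igj)\,,\qquad z\in\mathbb C\,,
\]
are solutions. They span the space, since their components $d^ke^{n-k}$ are polynomials in $z$ of degrees $0,\dots,n$. It thus suffices to take $\Psi$ of this form and $\Phi^*=\bigotimes_ju(w+2igj)$ with $w\in\mathbb C$.

Introduce the quadratic polynomials
\[
 A(t)=(z+1-2igt)(w+1+2igt)\,,\qquad B(t)=(z-1-2igt)(w-1+2igt)\,,
\]
whose difference is constant. Write $A_j=A(t+j)$ and $B_j=B(t+j)$. The bracket in the last term of \eqref{point} equals $(ig)^{-1}\partial_t\prod A_j$ for $c=r$ and $-(ig)^{-1}\partial_t\prod B_j$ for $c=l$, evaluated at $t=0$. So we need the identity
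\begin{equation}\label{ident}
 \sum_{k=1}^{n-1}\frac{\prod_{j<k}A_j\prod_{j\geq k}B_j-\prod_{j<k}B_j\prod_{j\geq k}A_j}{k(n-k)}
 =\frac1n\,\partial_t\Big(\prod_jA_j-\prod_jB_j\Big)\,,
\end{equation}
where $j$ runs from $0$ to $n-1$.

Let $T$ be the shift $t\to t+1$, and define the formal series
\[
 G_A=\partial_t+\sum_{n\geq1}\frac{(AT)^n}n\,,\qquad Q=T^{-1}-A(t-\tfrac12)\,.
\]
Equation \eqref{ident} is the coefficient of $T^n$ in $[G_A,G_B]=0$. For a quadratic polynomial, a difference quotient equals the derivative at the midpoint. This gives
\[
 [G_A,T^{-1}]=\sum_{n\geq0}A'\big(t+\tfrac{n-1}2\big)(AT)^n=[G_A,A(t-\tfrac12)]\,,
\]
so $G_A$ commutes with $Q$. So does $G_B$, because $A-B$ is constant.

We finish with Schur's argument on commuting operators. The difference $G_A-G_B$ is a power series in $T$ with polynomial coefficients, and it commutes with $Q$. Its lowest coefficient is then periodic in $t$, hence constant. Subtracting a multiple of a power of $Q^{-1}=T+\dots$ and repeating, we find that $G_A-G_B$ is a series in $Q^{-1}$ with constant coefficients. It therefore commutes with $G_A$. This proves \eqref{ident} and the symmetry of $H$.

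\subsection{Expansion in Bethe states}

For the repulsive Bose gas on a circle, completeness is due to Dorlas \cite{Do}. Our Hamiltonian is not bounded below, and we take a different route. It combines the contour argument of Tracy and Widom \cite{TW}, the convexity of Yang and Yang \cite{YY}, and Poisson summation over Bethe states, used for the Bose gas in \cite{UKR}.

Normalize the spinors as $u(z)=\sqrt m\,\big(\frac1{z-1},\frac1{z+1}\big)$, so that $u^Tu=|p'(z)|$. Each non-zero real $p$ is attained at two real values of $z$, with orthogonal spinors. Hence
\begin{equation}\label{one}
 \int\frac{dz}{2\pi}\,u\,u^T\,e^{ipx}=\delta(x)\,\mathbf 1\,.
\end{equation}
Let $\chi_z$ be the Bethe function with these spinors and the coefficients \eqref{Asigma}. It vanishes if two finite roots coincide.

After a partition of unity and a shift of the origin, we may assume that $F$ is the symmetric extension of a function with compact support in $\Delta=\{0<y_1<\dots<y_N<L\}$. Define
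\begin{align*}
 \hat F(z)&=\int_\Delta d^Ny\,\Big(\bigotimes_ju^T(z_j)\,e^{-ip_jy_j}\Big)F(y)\,,\\
 Z_j(z)&=p_jL+2\sum_{k\neq j}\arg\big(z_j-z_k+2i|g|\big)\,.
\end{align*}
The Bethe equations are $e^{iZ_j}=1$. We first show that for $x\in\Delta$ and $w\in\mathbb Z^N$,
\begin{equation}\label{wind}
 \int\frac{d^Nz}{(2\pi)^N}\,\chi_z(x)\,\hat F(z)\,e^{iw\cdot Z(z)}=\delta_{w,0}\,F(x)\,.
\end{equation}

Fix a permutation $\sigma$ in $\chi_z$, and put $X_j=x_{\sigma^{-1}(j)}+w_jL$ and $d_j=X_j-y_j$. Apart from the spinors and $F(y)$, the integrand is
\[
 \prod_je^{ip_jd_j}\prod_{j<k}S_{jk}^{\nu_{jk}}\,,\qquad\nu_{jk}=\Big\lceil\frac{X_j-X_k}L\Big\rceil\quad(j<k)\,.
\]
Set $\nu_{kj}=-\nu_{jk}$. Since $-L<y_j-y_k<0$ for $j<k$, we have for any pair that $\nu_{jk}>0$ implies $d_j>d_k$.

The term with $w=0$ and trivial $\sigma$ gives $F(x)$ by \eqref{one}. In every other term $X\notin\Delta$, so the $d_j$ are not all zero at any point $y$ of the support. Suppose that the largest of them, $d_j$, is positive. Then $\nu_{jk}\geq0$ for all $k$. These integers do not depend on $y$, and by a further partition of unity we may assume that $d_j>0$ on the whole support.

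In the lower half-plane of $z_j$ the factors $S_{jk}$ are analytic and bounded, and $\mathrm{Im}\,p_j\geq0$. The integral over $y_j$ decays there faster than any power of $p_j$, which controls the points $z_j=\pm1$. At infinity the spinors give $O(z_j^{-2})$. The integral over $z_j$ therefore vanishes. If no $d_j$ is positive, we take the smallest one and use the upper half-plane in the same way. This proves \eqref{wind}.

The matrix $-\partial Z_j/\partial z_k$ is $L\,\mathrm{diag}\,|p'(z_j)|$ plus a symmetric matrix with the non-negative quadratic form
\[
 \sum_{j<k}\frac{4|g|\,(c_j-c_k)^2}{(z_j-z_k)^2+4g^2}\,.
\]
So $Z$ is injective on each of the $3^N$ boxes cut out by $z_j=\pm1$, and the determinant obeys $D(z)\geq L^N\prod|p'(z_j)|$. For $\alpha\in[-\pi,\pi]^N$ define
\begin{equation}\label{twist}
 F_\alpha(x)=\sum_{z:\ Z(z)\in\alpha+2\pi\mathbb Z^N}\frac{\chi_z(x)\,\hat F(z)}{D(z)}\,.
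\end{equation}

There is at most one term for each box and each integer vector $n=(Z-\alpha)/2\pi$, and it has $p=2\pi n/L+O(1)$. The bound on $D$ compensates the norms of the spinors. Each term is thus at most $N!\,L^{-N}$ times the norm of the Fourier transform of $F$ at $p$. The sum converges with all $x$-derivatives, uniformly in $x$ and $\alpha$.

Changing variables from $\alpha$ to $z$, we see that the Fourier coefficients of $F_\alpha(x)$ in $\alpha$ are the integrals \eqref{wind}. Therefore $F_\alpha(x)=F(x)$ for almost every $\alpha$. By continuity in $x$, the exceptional set can be chosen independent of $x$.

It remains to let $\alpha\to0$ outside this set. By a diagonal argument we pass to a subsequence along which each labelled term is either absent or converges, together with its roots in $\mathbb R\cup\{\infty\}$ and its phases $S_{jk}$. No root tends to $\pm1$, since its momentum is bounded. The phase between a finite root and a root that tends to infinity tends to one, so the finite roots solve the Bethe equations among themselves. The infinite roots all give the same zero mode, so the phases among them affect only the normalization.

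Each limiting term is thus a multiple of a Bethe eigenfunction with real roots. The uniform bound allows the limit to be taken inside the sum \eqref{twist}, which gives the required expansion of $F$.

\begin{thebibliography}{99}

\bibitem{review} N.~Beisert et al.: \emph{Review of AdS/CFT integrability: an overview}, arXiv:1012.3982.

\bibitem{BPR} I.~Bena, J.~Polchinski and R.~Roiban: \emph{Hidden symmetries of the $\mathrm{AdS}_5\times S^5$ superstring}, hep-th/0305116.

\bibitem{KZ} T.~Klose and K.~Zarembo: \emph{Bethe ansatz in stringy sigma models}, hep-th/0603039.

\bibitem{Kr} M.~Kruczenski: \emph{Spin chains and string theory}, hep-th/0311203.

\bibitem{AAF} L.~F.~Alday, G.~Arutyunov and S.~Frolov: \emph{New integrable system of 2dim fermions from strings on $\mathrm{AdS}_5\times S^5$}, hep-th/0508140.

\bibitem{FR} L.~D.~Faddeev and N.~Y.~Reshetikhin: \emph{Integrability of the principal chiral field model in (1+1)-dimension}, Annals Phys.\ \textbf{167} (1986) 227.

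\bibitem{Th} H.~B.~Thacker, Phys.\ Rev.\ D \textbf{11} (1975) 838; Phys.\ Rev.\ D \textbf{14} (1976) 3508.

\bibitem{MPRW1} A.~Melikyan, A.~Pinzul, V.~O.~Rivelles and G.~Weber: \emph{On S-matrix factorization of the Landau-Lifshitz model}, arXiv:0808.2489.

\bibitem{GM} L.~Gerotto and T.~McLoughlin: \emph{Diagonal form factors in Landau-Lifshitz models}, arXiv:1710.02138.

\bibitem{MPRW2} A.~Melikyan, A.~Pinzul, V.~O.~Rivelles and G.~Weber: \emph{Quantum integrability of the Alday-Arutyunov-Frolov model}, arXiv:1106.0512.

\bibitem{MPR} A.~Melikyan, E.~Pereira and V.~O.~Rivelles: \emph{On the equivalence theorem for integrable systems}, arXiv:1412.1288.

\bibitem{DMR} A.~Das, A.~Melikyan and V.~O.~Rivelles: \emph{The S-matrix of the Faddeev-Reshetikhin model, diagonalizability and PT symmetry}, arXiv:0707.0511.

\bibitem{Sk} E.~K.~Sklyanin: \emph{Quantization of the continuous Heisenberg ferromagnet}, Lett.\ Math.\ Phys.\ \textbf{15} (1988) 357.

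\bibitem{MP} A.~Melikyan and A.~Pinzul: \emph{On quantum integrability of the Landau-Lifshitz model}, arXiv:0812.0188.

\bibitem{BW} D.~Brockington and J.~Warren: \emph{The Bethe ansatz for sticky Brownian motions}, arXiv:2104.06482.

\bibitem{DM} F.~J.~Dyson, Phys.\ Rev.\ \textbf{102} (1956) 1217; S.~V.~Maleev, Sov.\ Phys.\ JETP \textbf{6} (1958) 776.

\bibitem{chiral} E.~A.~Ivanov and A.~A.~Kapustnikov, J.\ Phys.\ A \textbf{11} (1978) 2375; S.~Samuel and J.~Wess, Nucl.\ Phys.\ B \textbf{221} (1983) 153.

\bibitem{KOS} S.~Kamefuchi, L.~O'Raifeartaigh and A.~Salam: \emph{Change of variables and equivalence theorems in quantum field theories}, Nucl.\ Phys.\ \textbf{28} (1961) 529.

\bibitem{Fro} S.~Frolov: \emph{$T\bar T$ deformation and the light-cone gauge}, arXiv:1905.07946.

\bibitem{Do} T.~C.~Dorlas: \emph{Orthogonality and completeness of the Bethe ansatz eigenstates of the nonlinear Schr\"odinger model}, Commun.\ Math.\ Phys.\ \textbf{154} (1993) 347.

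\bibitem{TW} C.~A.~Tracy and H.~Widom: \emph{The dynamics of the one-dimensional delta-function Bose gas}, J.\ Phys.\ A \textbf{41} (2008) 485204.

\bibitem{YY} C.~N.~Yang and C.~P.~Yang, J.\ Math.\ Phys.\ \textbf{10} (1969) 1115.

\bibitem{UKR} J.~D.~Urbina, M.~Kelly and K.~Richter: \emph{Periodic orbit theory of Bethe-integrable quantum systems: an $N$-particle Berry-Tabor trace formula}, arXiv:2401.17891.

\end{thebibliography}
\end{document}
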